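# A short proof of the Chari–Greenstein–Sam formula for Jacobi–Trudi determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari and Greenstein conjectured, and Sam proved, an alternating sum formula for Jacobi–Trudi determinants of orthogonal and symplectic characters. We prove Sam's full theorem from Cauchy's identity and one computation of a norm of characters. The proof works in the given rank and treats types B, C and D together. It uses no Littlewood–Richardson rule, plethysm decomposition, modification rule or stable character ring, and it does not use the Weyl character formula.

## 1. The theorem

Let $V$ be a complex vector space with a nondegenerate symmetric or alternating form. Let $G=\mathrm O(V)$ or $\mathrm{Sp}(V)$, with Lie algebra $\mathfrak g$ of rank $r=\lfloor \dim V/2\rfloor\ge1$. Let $\mathcal P$ be the set of partitions $\lambda$ with $\ell(\lambda)\le r$. For $\lambda\in\mathcal P$, let $V_\lambda$ be the corresponding irreducible $G$-module and $\chi_\lambda$ its character. Characters are functions of $g\in G$. Restricting them to a maximal torus gives the formal characters of $\mathfrak g$.

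Put $h_k=0$ for $k<0$, and define:

| | orthogonal case | symplectic case |
|---|---|---|
| $h_k$ for $k\ge 0$ | $\chi_{(k)}$ | $\sum_{0\le m\le k/2}\chi_{(k-2m)}$ |
| $\Psi_\lambda$ | $\{e_i+e_j: 1\le i<j\le\ell(\lambda)\}$ | $\{e_i+e_j: 1\le i\le j\le\ell(\lambda)\}$ |

Let $\Gamma_\lambda$ be the set of pairs $(\nu,s)$ such that $\nu\in\mathcal P$ and $\lambda-\nu$ is a sum of $s$ elements of $\Psi_\lambda$, with repetition allowed. Put
$$
H_\lambda=\det(h_{\lambda_i-i+j}),\qquad
C^\lambda_{\nu,s}=\dim\operatorname{Hom}_G\bigl(V_\nu,\ \textstyle\bigwedge^s\mathfrak g\otimes V_\lambda\bigr).
$$

Finally, let $G'\subset \mathrm{GL}(V')$ be a group of the *other* kind (symplectic if $G$ is orthogonal, and conversely), of any rank at least $\ell(\lambda)$. Let $d^\lambda_\nu$ be the multiplicity of the irreducible $G'$-module $V'_\nu$ in the Schur module $\mathbf S_\lambda V'$.

**Theorem** (Sam [S, Theorem 1.1]). *For every $\lambda\in\mathcal P$,*
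$$
\chi_\lambda=\sum_{(\nu,s)\in\Gamma_\lambda}(-1)^sC^\lambda_{\nu,s}H_\nu \tag{I}
$$
*and*
$$
H_\lambda=\sum_\nu d^\lambda_\nu\,\chi_\nu. \tag{II}
$$

### Previous work

Chari and Greenstein [CG, §1.13] conjectured (I) for $\ell(\lambda)\le r-1$ in types B and C, and for $\ell(\lambda)\le r-2$ in type D. In that range they proved it when $\lambda$ is a rectangle or $\ell(\lambda)\le5$. In the stable character ring, (II) is contained in earlier work of Kleber [K, Theorem 2.1 and §4].

The only proof of the full theorem that I know is Sam's. It passes to infinite rank and applies an involution of the stable character ring. It uses the Schur decompositions of $\bigwedge^s\bigwedge^2$ and $\bigwedge^s\mathrm{Sym}^2$, together with six results from Koike and Terada [KT]:

- Littlewood's expansions (Proposition 1.5.3);
- branching and tensor product rules in finite rank (Propositions 2.5.1 and 2.5.2);
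- stability of tensor products (Corollary 2.5.3);
- transposition duality and the involutions $i_{\mathrm O}$, $i_{\mathrm{Sp}}$ (Theorems 2.3.2 and 2.3.4).

### What is new

The contribution is a short proof that assumes none of these results. Formulas (I) and (II) both come from one identity,
$$
\sum_\lambda\chi_\lambda s_\lambda(t)=D(t)\sum_\nu H_\nu s_\nu(t),
$$
where $D$ is an explicit product. We show that $(-1)^sC^\lambda_{\nu,s}$ and $d^\lambda_\nu$ are the matrix entries of multiplication by $D$ and by $D^{-1}$ in the Schur basis. Neither set of numbers has to be evaluated.

Lemma 1 below is folklore, and Lemma 2 is a classical identity of Weyl and Littlewood [W, L]. Both are proved here in full. Identifying a virtual character by showing that it has norm one is Frobenius's method (see [M, I.7]). The comparison of two Cauchy kernels is also used by Kleber [K].

## 2. Notation and standard facts

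Let $\langle\ ,\ \rangle$ be the bilinear form on virtual characters of $G$ given by $\dim\operatorname{Hom}_G$. The irreducible characters are orthonormal for it. We apply it to formal power series coefficient by coefficient.

For a symmetric function $f$ with integer coefficients, let $f(V)$ be the virtual character obtained by evaluating $f$ at the eigenvalues of $g$ on $V$. Thus $s_\mu(V)$ is the character of $\mathbf S_\mu V$. Write $[s_\lambda]f$ for the coefficient of $s_\lambda$ in a symmetric function or series $f$. It can be computed in any number $n\ge\ell(\lambda)$ of variables, by setting the others equal to zero.

Let $t=(t_1,\dots,t_r)$ and define:

| | orthogonal case | symplectic case |
|---|---|---|
| $P(t)$ | $\prod_{i\le j}(1-t_it_j)$ | $\prod_{i<j}(1-t_it_j)$ |
| $D(t)$ | $\prod_{i<j}(1-t_it_j)$ | $\prod_{i\le j}(1-t_it_j)$ |

Passing from $G$ to $G'$ exchanges $P$ and $D$. We use three textbook facts.

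**(A) Cauchy's identity** [M, I.3–I.4]. For a series $a(z)=\sum_{k\ge0}a_kz^k$ over a commutative ring, with $a_0=1$,
$$
\prod_{i=1}^r a(t_i)=\sum_{\lambda\in\mathcal P}\det(a_{\lambda_i-i+j})\,s_\lambda(t).
$$
To see this, multiply by $\det(t_i^{r-j})$ and compare coefficients of $\prod_i t_i^{\lambda_i+r-i}$. By the Jacobi–Trudi formula, a special case is
$$
\prod_{i,j}(1-t_ix_j)^{-1}=\sum_{\lambda\in\mathcal P}s_\lambda(x)s_\lambda(t).
$$

**(B) The labelling of irreducibles** [FH, §§17.3, 19.5]. Write $V=U\oplus U^*\oplus L$, where $U$ and $U^*$ are dual isotropic subspaces of dimension $r$, and $L=(U\oplus U^*)^\perp$. Then $\mathrm{GL}(U)\subset G$, acting trivially on $L$. For $\lambda\in\mathcal P$, the module $V_\lambda$ is the irreducible $G$-module with
$$
\mathbf S_\lambda U\subseteq V_\lambda\subseteq\mathbf S_\lambda V.
$$

**(C) Invariants of $2r$ vectors** [W]. The ring $\mathbb C[V^{\oplus 2r}]^G$ is a polynomial ring in the pairings $(v_i,v_j)$, where $i\le j$ in the orthogonal case and $i<j$ in the symplectic case.

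Since $2r\le\dim V$, this is the easy case of the fundamental theorems of invariant theory. The appendix recalls its short proof.

## 3. The proof

**Lemma 1.** *If $\lambda\in\mathcal P$ and $f$ is a symmetric function of degree at most $|\lambda|$, then $\langle\chi_\lambda,f(V)\rangle=[s_\lambda]f$.*

*Proof.* We may take $f=s_\mu$, where $\mu$ is any partition with $|\mu|\le|\lambda|$. Since $V_\lambda$ is irreducible, a $G$-map $V_\lambda\to\mathbf S_\mu V$ is determined by its restriction to $\mathbf S_\lambda U$.

The scalars $z\in\mathrm{GL}(U)$ act on $U,U^*,L$ by $z,z^{-1},1$. So their weights on $\mathbf S_\mu V$ are at most $|\mu|$, and the subspace of weight $|\mu|$ is $\mathbf S_\mu U$. As $\mathbf S_\lambda U$ has weight $|\lambda|\ge|\mu|$, the restriction is a $\mathrm{GL}(U)$-map $\mathbf S_\lambda U\to\mathbf S_\mu U$.

Schur's lemma now gives $\langle\chi_\lambda,s_\mu(V)\rangle\le\delta_{\lambda\mu}$. Equality holds because $V_\lambda\subseteq\mathbf S_\lambda V$. ∎

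Define symmetric functions $f_\lambda$, for $\lambda\in\mathcal P$, by
$$
\sum_{\lambda\in\mathcal P} f_\lambda(x)s_\lambda(t)=P(t)\sum_{\mu\in\mathcal P} s_\mu(x)s_\mu(t). \tag{1}
$$
Since $P$ has constant term $1$,
$$
f_\lambda=s_\lambda+(\text{terms of lower degree}). \tag{2}
$$
Also put
$$
S(t)=\sum_{\mu\in\mathcal P} s_\mu(V)s_\mu(t)=\prod_{i=1}^r\det(1-t_ig)^{-1},
$$
where the second equality is (A).

**Lemma 2.** *For all $\lambda\in\mathcal P$ we have $\chi_\lambda=f_\lambda(V)$. Equivalently,*
$$
\sum_{\lambda\in\mathcal P}\chi_\lambda s_\lambda(t)=P(t)S(t). \tag{3}
$$

*Proof.* By (2) and Lemma 1, $\chi_\lambda$ occurs in $f_\lambda(V)$ with coefficient $1$. So it suffices to show that $f_\lambda(V)$ has norm $1$.

Since $V\cong V^*$, the series $S(t)$ is the multigraded character of $\mathbb C[V^{\oplus r}]$, and every graded piece is self-dual. Hence, for new variables $u=(u_1,\dots,u_r)$, the series $\langle S(t),S(u)\rangle$ is the multigraded Hilbert series of $\mathbb C[V^{\oplus 2r}]^G$. By (C),
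$$
\langle S(t),S(u)\rangle=\frac1{P(t)\,P(u)\,\prod_{i,j}(1-t_iu_j)}.
$$
Multiply by $P(t)P(u)$, then use (1) on the left and (A) on the right:
$$
\sum_{\lambda,\mu\in\mathcal P}\langle f_\lambda(V),f_\mu(V)\rangle\, s_\lambda(t)s_\mu(u)=\sum_{\lambda\in\mathcal P} s_\lambda(t)s_\lambda(u).
$$
Thus the $f_\lambda(V)$ are orthonormal. ∎

**Proof of the theorem.** Set $t=(z,0,\dots,0)$ in (3). By the definition of $h_k$, we get
$$
\sum_k h_kz^k=\frac{(1-z^2)^{\pm1}}{\det(1-zg)},
$$
with $+$ in the orthogonal case and $-$ in the symplectic case. With the same sign, $P/D=\prod_i(1-t_i^2)^{\pm1}$. So (A) gives $\sum_\nu H_\nu s_\nu(t)=P(t)S(t)/D(t)$, and (3) becomes
$$
\sum_{\lambda\in\mathcal P}\chi_\lambda s_\lambda(t)=D(t)\sum_{\nu\in\mathcal P} H_\nu s_\nu(t). \tag{4}
$$

*Formula (II).* Divide (4) by $D$ and take the coefficient of $s_\lambda$. Do the same with identity (3) for $G'$, in which $D$ takes the place of $P$. The results are
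$$
H_\lambda=\sum_\nu [s_\lambda](s_\nu/D)\,\chi_\nu,
\qquad
s_\lambda(V')=\sum_\nu [s_\lambda](s_\nu/D)\,\chi'_\nu,
$$
where $\chi'_\nu$ is the character of $V'_\nu$. The coefficients can be computed in $\ell(\lambda)$ variables. So they are the same in both formulas, and they vanish if $\ell(\nu)>\ell(\lambda)$. The second formula says that they equal $d^\lambda_\nu$, and the first is then (II).

*Formula (I).* Let $F$ be the functor $\bigwedge^2$ in the orthogonal case and $\mathrm{Sym}^2$ in the symplectic case, so that $\mathfrak g\cong F(V)$. Let $E_s$ be the character of the functor $\bigwedge^s\circ F$, a homogeneous symmetric function of degree $2s$. Then $E_s(V)$ is the character of $\bigwedge^s\mathfrak g$. Expanding the product $D$ gives $D=\sum_s(-1)^sE_s$. So the coefficient of $s_\lambda$ in (4) is
$$
\chi_\lambda=\sum_{\nu\in\mathcal P,\ s\ge0}(-1)^s\,[s_\lambda](E_ss_\nu)\,H_\nu. \tag{5}
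$$

If $(\nu,s)\in\Gamma_\lambda$, then $|\lambda|=|\nu|+2s$. Using in turn $\mathfrak g\cong\mathfrak g^*$, Lemma 2, and Lemma 1 with (2), we get
$$
C^\lambda_{\nu,s}
=\langle\chi_\lambda,E_s(V)\chi_\nu\rangle
=\langle\chi_\lambda,(E_sf_\nu)(V)\rangle
=[s_\lambda](E_ss_\nu).
$$

It remains to check that no other pair contributes to (5). Suppose $[s_\lambda](E_ss_\nu)\ne0$. Then the $\mathrm{GL}(U)$-module $\bigwedge^sF(U)\otimes\mathbf S_\nu U$ has a highest weight vector of weight $\lambda$. Write it as $\sum_a w_a\otimes y_a$, where $(w_a)$ is a weight basis of $\bigwedge^sF(U)$. Among the nonzero $y_a$, one of maximal weight is killed by the raising operators, so it has weight $\nu$.

Hence $\lambda-\nu$ is a weight of $\bigwedge^sF(U)$, and so is a sum of $s$ weights $e_i+e_j$ of $F(U)$. Since $\nu$ has nonnegative entries, only indices $i,j\le\ell(\lambda)$ can occur. Thus $(\nu,s)\in\Gamma_\lambda$, and (5) is (I). ∎

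## Appendix: proof of (C)

This is the standard argument known as Igusa's criterion (see [PV]).

Let $M$ be the space of symmetric, respectively alternating, $2r\times2r$ matrices. Let $\gamma:V^{\oplus 2r}\to M$ send a tuple to its Gram matrix. Since $2r\le\dim V$, the normal form for symmetric or alternating forms shows that $\gamma$ is surjective. So the pairings are algebraically independent.

By Witt's extension theorem, the fibre of $\gamma$ over an invertible matrix is one $G$-orbit. An invariant polynomial $p$ is constant on each such fibre. The closure of the image of $(\gamma,p)$ in $M\times\mathbb C$ therefore projects to $M$ generically one-to-one, hence birationally. So there are coprime $a,b\in\mathbb C[M]$, with $b\neq0$, such that
$$
a\circ\gamma=p\cdot(b\circ\gamma).
$$
Since $\gamma$ is surjective, $a$ vanishes wherever $b$ does. By the Nullstellensatz and coprimality, $b$ is constant. Thus $p$ is a polynomial in the pairings. ∎
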